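# Winding moments in the annulus square billiard: an arithmetic criterion for single-scale transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The winding angle of a particle moving in a fixed direction between two concentric squares, with sides $l_1>l_2$, is studied through its moments of arbitrary real order $q>0$. Rebuzzini and Artuso proposed that their growth exponents are $\gamma(q)=q(1-\alpha/2)$, where $\alpha$ is the scaling index of the spectral measure at zero frequency. This law is shown to hold in every direction if and only if $l_1/l_2+l_2/l_1$ is rational. On all other tables it fails, for every $q\neq2$, on a set of uniquely ergodic directions of positive Hausdorff dimension in each arc. The failure is caused by families of periodic orbits whose area is polynomially small. On every table, almost every direction has $\alpha=2/3$ and $\gamma(q)=2q/3$.

## 1. Introduction

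Polygonal billiards have no exponential instability, yet they transport particles over long distances, often faster than a random walk. They are a natural place to ask which transport laws survive without chaos. A transport process is commonly described by the exponents $\gamma(q)$ with which its moments grow in time. Anomalous diffusion is called *weak* if $\gamma(q)/q$ is constant and *strong* otherwise [3]. Both kinds have been observed numerically in polygonal channels [4].

In the annulus square billiard the transported quantity is the angle wound around the inner square. Artuso, Guarneri and Rebuzzini [2] related its second moment to the scaling index $\alpha$ of the spectral measure at zero. Rebuzzini and Artuso [1] extended this relation to

$$\gamma(q)=q\,(1-\alpha/2).\tag{1}$$

They argued for even integer $q$ by means of polyspectra, assuming that the spectral measure is uniformly Hölder near zero. They took $\alpha$ from simulations, which also suggested that (1) holds for all real $q>0$.

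Renormalization has since explained the typical behaviour of related models. Building on [5, 6], Delecroix, Hubert and Lelièvre [7] proved that displacement in the periodic wind-tree model grows with exponent $2/3$ in almost every direction; by [8] this covers all obstacle sizes. Barazer [9] showed, for general periodic translation surfaces and almost every direction, that time-averaged and maximal displacements have the same exponent. On lattice wind-tree tables, every exponent in $[0,1]$ occurs in some direction [10]. The scaling of spectral measures at zero has been determined for self-similar flows [11]. These results concern typical or self-similar directions, or the exponents of single trajectories. They do not compare moments of different orders in an arbitrary direction.

We determine exactly which tables obey (1) in all directions.

- If $l_1/l_2+l_2/l_1\in\mathbb Q$, then (1) holds for every direction and every $q>0$, with no spectral or Diophantine assumption.
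- Otherwise each arc contains a set of uniquely ergodic directions, of positive dimension, in which (1) fails for all $q\ne2$. Strong anomalous diffusion thus occurs at fixed direction.

We also show that $\alpha=2/3$ and $\gamma(q)=2q/3$ almost everywhere, on every table. This last statement is close to [7–9]; the main contribution is the dichotomy.

The construction of the exceptional directions uses the splittings of genus two surfaces of McMullen [14], as did the construction of non-ergodic directions by Cheung and Masur [12]. The additional requirement here is quantitative. A cylinder must become thin as a *power* of the current time, for every side ratio outside the criterion, including Liouville ratios.

Section 2 unfolds the billiard and lists the results quoted from the literature. Section 3 connects moments with renormalization, and section 4 constructs the thin cylinders. The main theorem is stated and derived in section 5 and discussed in section 6. Three auxiliary arguments are given in the appendices.

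## 2. The model

### 2.1. The billiard table and its unfolding

Put $r=l_2/l_1$ and scale the table to $\mathcal A=[-1,1]^2\setminus(-r,r)^2$. A direction $\theta$, taken modulo $\pi$, determines the velocities $(\pm\cos\theta,\pm\sin\theta)$. Let $B$ be the collision map for these velocities, $\Omega$ its normalized invariant flux measure, and $\xi(z)$ the angle swept around the centre between $z$ and $Bz$. Set

$$\Xi(z,t)=\sum_{s=0}^{t-1}\xi(B^sz),\qquad \sigma^{(q)}(t)=\int|\Xi(z,t)|^q\,d\Omega(z).\tag{2}$$

With $\mu_\xi$ the spectral measure of $\xi$, define

$$\gamma(q)=\limsup_{t\to\infty}\frac{\log(1+\sigma^{(q)}(t))}{\log t},\qquad \alpha=\min\Big\{2,\ \liminf_{\delta\to0}\frac{\log\mu_\xi([-\delta,\delta])}{\log\delta}\Big\}.\tag{3}$$

These are the quantities of [1]; see appendix A. The cap at 2 matters only when $\gamma(2)=0$. The phase space of [1] also contains the mirror image of ours in a diagonal, which has the same statistics.

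Glue opposite sides of the outer square by translations, and do the same for the inner square. This gives a surface $S$ in the stratum $\mathcal H(2)$, whose single cone point (*zero*) comes from the inner corners. Next take two copies $\mathcal A_\pm$ and make the same gluings, changing copy at every side. The result is an unramified double cover $Z\to S$ of genus three.

Send a particle at $p$ with velocity $g(\cos\theta,\sin\theta)$, where $g=\mathrm{diag}(\pm1,\pm1)$, to the point $gp\in\mathcal A_{\det g}$. The billiard flow becomes the straight-line flow in direction $\theta$ on $Z$.

Let $\vartheta$ be the polar angle. The winding angle is the integral along the orbit of the bounded closed form $\omega=\pm d\vartheta$ on $\mathcal A_\pm$. Since $e^{\pm2i\vartheta}$ is continuous on $Z$, the class $c=[\omega]/\pi$ is integral. It is non-zero and lies in the plane $E\subset H^1(Z;\mathbb R)$ of classes that are odd under exchange of the copies.

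The map $p\mapsto-p$ induces the hyperelliptic involution $\iota$ of $S$. It fixes the zero, the outer corner $P$ and four midpoints of sides. Its lift that exchanges the copies fixes the eight points of $Z$ above these midpoints. Hence $Z\in\mathcal H^{\rm hyp}(2,2)$, and $Z\to S$ is the pull-back of the double cover of the sphere $S/\iota$ branched at the images of the zero and of $P$.

The surface $S$ is also the unfolding of a quarter of the table, an L-shaped polygon with parameters $a=b=1/(1-r)$. By [13], it is a lattice (Veech) surface exactly when $(a-\frac12)^2\in\mathbb Q$, that is, when

$$r+1/r\in\mathbb Q .$$

In that case its finite cover $Z$ is a lattice surface too.

### 2.2. Review of renormalization

Let $R_\theta$ rotate $\theta$ to the vertical, and put

$$g_T=\begin{pmatrix}e^T&0\\0&e^{-T}\end{pmatrix},\qquad h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad Y_T(\theta)=g_TR_\theta Z.$$

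Curves and classes on $Y_T$ are identified with those on $Z$. Let $\rho_T$ be the length of the shortest saddle connection of $Y_T$, and $\|c\|_T$ the Hodge norm. A lower bound on $\rho_T$ confines $Y_T$ to a compact set. Constants $C$ may depend on $r$, on $q$ and on the compact set in use.

We use the following results.

**(F1)** [6] One has $|\frac d{dT}\log\|c\|_T|\le1$. Since $E$ is symplectically orthogonal to $dx$ and $dy$, on each compact set the bound improves to $1-\kappa$ for some $\kappa\in(0,1)$.

**(F2)** [15, Theorem 6.3] There are $C,a_0,\rho_*>0$ with the following property. Suppose that every saddle connection of $h_sY$ has length at least $\rho_*$ for some $s$ in an interval $I$. Then the proportion of $s\in I$ for which $h_sY$ has a saddle connection shorter than $\epsilon$ is at most $C\epsilon^{a_0}$.

**(F3)** [8] For every surface and almost every $\theta$, the Oseledets theorem holds along $Y_T(\theta)$, with the exponents of the invariant measure on the orbit closure. The non-negative exponents sum to $2$ for every $SL_2(\mathbb R)$-invariant ergodic probability measure on $\mathcal H^{\rm hyp}(2,2)$, and to $4/3$ on $\mathcal H(2)$ [16]. The exponents of $E$ are therefore $\pm2/3$.

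**(F4)** [17] On a lattice surface every saddle connection direction is completely periodic, and there are finitely many such directions modulo affine automorphisms. Consequently, in any such direction and uniformly over the $SL_2(\mathbb R)$-orbit, all saddle connections and circumferences are comparable to one length $\ell$, and all cylinder heights to $1/\ell$. In particular, sufficiently short saddle connections are parallel.

**(F5)** For irrational $r$ there are arbitrarily large $H$ such that every integer polynomial $F$ of degree at most two, with coefficients bounded by $H^4$, satisfies $F(r)=0$ or $|F(r)|\ge H^{-16}$. We call such $H$ *good*. For quadratic $r$ this follows from Liouville's inequality. Otherwise it follows from the Davenport–Schmidt bound $\hat w_2(r)\le3$ on the uniform exponent of approximation [18].

## 3. Moments and renormalization

### 3.1. Dynamical quantities

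Let $\Theta(x,t)$ be the integral of $\omega$ along the orbit segment of length $t$ that starts at $x\in Z$. With normalized area on $Z$, put

$$n_q(\theta,t)=\Big(\int_Z|\Theta(x,t)|^q\,dx\Big)^{1/q},\qquad N(\theta,t)=\sup_{x,\ s\le t}|\Theta(x,s)|,\tag{4}$$

where the supremum is over non-singular segments. Write also $m(t)=1+\sup_{s\le t}n_q(\theta,s)$. Appendix A shows that

$$\frac{\gamma(q)}q=\limsup_{t\to\infty}\frac{\log(1+n_q(\theta,t))}{\log t},\qquad\gamma(2)=2-\alpha.\tag{5}$$

So (1) says precisely that $\gamma(q)/q=\gamma(2)/2$.

Invariance of area gives

$$n_1(\theta,t)\le\frac ts\,n_1(\theta,s)+\sup_{s'\le s}n_1(\theta,s').\tag{6}$$

For $t\ge1$ we also have

$$|n_1(\theta,t)-n_1(\theta',t)|\le C|\theta-\theta'|\,t^3.\tag{7}$$

Indeed, the sector of radius $t$ at $x$ between the two directions meets a zero only for $x$ in a set of area $C|\theta-\theta'|t^2$. On that set we use $|\Theta|\le Ct$. Elsewhere Stokes' theorem bounds the difference of the two integrals by $C|\theta-\theta'|t$.

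### 3.2. Comparison with the Hodge norm

A loop $\Gamma$ of length $\ell$ on $Y_T$ satisfies

$$|c(\Gamma)|\le C(1+\ell/\rho_T)\,\|c\|_T.\tag{8}$$

To see this, cut $\Gamma$ into pieces of length at most $\rho_T/100$. Each piece lies well inside an embedded disc, either flat or centred at a zero. On such a piece, a primitive of the harmonic representative of $c$ varies by at most $C\|c\|_T$.

The diameter of $Y_T$ is at most $C/\rho_T$. Fix a zero $O$, and let $U_T(x)$ be the integral of $\omega$ along a shortest path on $Y_T$ from $x$ to $O$. Then $|U_T|\le Ce^T/\rho_T$ for $T\ge0$.

The difference $U_T(x)-U_{T-1}(x)$ is a period of $\omega$ over a loop of length at most $C/\rho_T$ on $Y_T$. The same holds for $\Theta(x,s)-U_T(x)+U_T(x')$, if $s\le e^T$ and $x'$ is the endpoint of the segment. Summing (8) over the scales gives the standard deviation estimate (compare [5–7]): for $0\le T_0\le T$,

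$$N(\theta,e^T)\le \frac{Ce^{T_0}}{\rho_{T_0}}+C\sum_{0\le j\le T-T_0+1}\frac{\|c\|_{T_0+j}}{\rho_{T_0+j}^2}.\tag{9}$$

In the other direction, if $T\ge0$ and $Y_T$ lies in a fixed compact set, then for every $q>0$

$$\|c\|_T\le C\,m(e^T).\tag{10}$$

By compactness, $\|c\|_T$ is bounded by $C\max|c(\Gamma)|$ over loops of the following kind. Each is covered by a closed chain of at most $C$ axis-parallel squares, of a common side between $1/C$ and $1$. Consecutive squares share at least a quarter of their area.

Continue a primitive $G$ of $\omega$ along such a chain. Two points of one square are joined by a vertical segment of length at most $e^T$ on $Z$, followed by a horizontal segment of length at most 1. Integrating over pairs of points in the square therefore gives

$$\iint|G(x)-G(x')|^q\,dx\,dx'\le Cm(e^T)^q.$$

Hence $G$ is within $Cm(e^T)$ of a constant on nine tenths of the square. Because of the overlaps, consecutive constants differ by at most $Cm(e^T)$. After one circuit the constant has changed by $\pi c(\Gamma)$, which proves (10).

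### 3.3. Bounded directions in a given arc

There are a compact set $\mathcal K$ and numbers $\kappa,s_0\in(0,1)$ with the following property. Every arc $J$ of small length $\delta$ carries a probability measure $\nu_J$, supported in its middle third, such that

$$\nu_J(I)\le C(|I|/\delta^2)^{s_0}\quad\text{for all arcs }I,\tag{11}$$

and every $\theta$ in the support satisfies

$$Y_T(\theta)\in\mathcal K\quad(T\ge\log(1/\delta)),\qquad N(\theta,t)\le Ct\,(t\delta)^{-\kappa}\quad(t\ge1/\delta).\tag{12}$$

The construction is the nested one of Kleinbock and Weiss [19]. Let $\theta_J$ be the centre of $J$. For $T\ge0$, the surface $Y_T(\theta)$ differs from $g_Th_sR_{\theta_J}Z$ by a bounded matrix, where $s=\pm\tan(\theta-\theta_J)$ with a fixed sign. Note that $g_Th_s=h_{e^{2T}s}g_T$.

Take $e^{T_1}=C_0/\delta$ with $C_0$ large. Every saddle connection of $g_{T_1}h_sR_{\theta_J}Z$ then reaches length $\rho_*$ for some $|s|\le\delta/10$. By (F2), some $s$ in this range gives a surface with no saddle connection shorter than a fixed $\epsilon_0$.

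Now fix a large $\tau$. If $Y$ has no saddle connection shorter than $\epsilon_0$, then by (F2) the same holds for $g_\tau h_{s'}Y$ for more than half of the $s'\in[-1,1]$. Choose two such values at distance at least 1, and iterate. The parameters

$$s+e^{-2T_1}\sum_{i\ge0}e^{-2\tau i}s'_i$$

form a Cantor set whose geodesics stay in a fixed compact set. Its uniform measure satisfies (11) with $s_0=\log2/(2\tau)$. The bound on $N$ follows from (9), with $T_0=\log(1/\delta)$, and (F1).

## 4. Thin cylinders

In this section $r+1/r\notin\mathbb Q$. We prove the following statement, with constants independent of $H$, $b$ and $\theta$.

**Proposition.** *Let $b\ge225$, let $H$ be good and large, and suppose $Y_{\log H}(\theta)\in\mathcal K$. There are a direction $\theta'$ with $|\theta'-\theta|\le CH^{-2}$ and numbers*

$$H^{-4}\le\varepsilon\le H^{-1/5},\qquad H^{-19}\le d\le C,\tag{13}$$

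*such that every $\theta''$ with $|\theta''-\theta'|\le H^{-b}$ satisfies*

$$n_1(\theta'',t)\le C\varepsilon d\,t\qquad\text{for all }t\ge H^{100},\tag{14}$$

$$n_2(\theta'',t)\ge C^{-1}\varepsilon^{1/2}d\,t\qquad\text{at }t=H^{b-25}.\tag{15}$$

In physical terms, a fraction $\varepsilon$ of the particles winds with angular speed of order $d$, while the rest are slower by a factor of order $\varepsilon$ or more.

### 4.1. Splittings

A *splitting* of a surface in $\mathcal H(2)$ cuts it along two parallel saddle connections exchanged by $\iota$. The two pieces are a cylinder $\mathcal C$, with core vector $v$, and a torus $\mathcal T=\mathbb R^2/\Lambda$ slit along $v$. Every such surface has a splitting [14].

Let $e_1,e_2$ be loops in $\mathcal T$ giving a basis of $\Lambda$. Let $f$ be a saddle connection crossing $\mathcal C$, oriented so that $A_{\mathcal C}=v\times f>0$. Let $A_{\mathcal T}$ be the area of $\mathcal T$. We use the same letter for a homology class and for its displacement vector.

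Call the splitting *odd* if $P\in\mathcal C$. By section 2.1, the cylinder then lifts to a single cylinder of circumference $2|v|$ in $Z$, while $\mathcal T$ lifts to two copies $\mathcal T_\pm$.

The classes $e_1^+-e_1^-$ and $e_2^+-e_2^-$ have non-zero intersection number, so they span the odd part of the homology. This has two consequences.

- On $\mathcal T_+$, the class $c$ restricts to a non-zero homomorphism $\Lambda\to\mathbb Z$, again written $c$. On $\mathcal T_-$ it restricts to the opposite one.
- The class $c$ is Poincaré dual to a combination of these two classes. It therefore vanishes on all cycles in the closure of the lifted cylinder.

Under the hypothesis of the proposition, appendix B provides an odd splitting of $S$ such that:

- $A_{\mathcal C},A_{\mathcal T}\ge1/C$;
- $H/C\le|v|\le CH$, and the direction of $v$ is within $CH^{-2}$ of $\theta$;
- the loops $e_i$ have length at most $CH$, and $|v\times e_i|\le C$;
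- $v\times u\ne0$ for every non-zero $u\in\Lambda$.

### 4.2. The flow parallel to a lattice vector

Let $w\in\Lambda$ be primitive, with $0<y:=v\times w<A_{\mathcal T}$. In direction $w$ the torus is filled by closed orbits, each meeting the slit at most once. Those that miss the slit form a cylinder $\mathcal C_w$ of area

$$\varepsilon=A_{\mathcal T}-y .$$

The others leave one side of the slit and reach the same position on the other side after the displacement $w$. They then cross $\mathcal C$, with displacement

$$\frac{A_{\mathcal C}}{y}\,w=f+\beta v,\qquad \beta=\frac{w\times f}{y}.$$

Parametrize the entry boundary of the lifted cylinder by $x\in\mathbb R/2\mathbb Z$, with $(0,1)$ glued to $\mathcal T_+$. After adding $v$ to $f$ if necessary, the return map to this boundary is $x\mapsto x+\beta$. The return time is $(1+A_{\mathcal C}/y)|w|$.

Close up $n$ successive returns by an arc of the boundary. The resulting loop is the sum of one lift of $w$ for each passage through $\mathcal T_\pm$ and a cycle in the closed lifted cylinder. Hence, over these returns,

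$$\Theta=\pi c(w)\sum_{i=1}^n(-1)^{\lfloor x+i\beta\rfloor}+O(|v|).\tag{16}$$

Suppose $|\beta/2-p/k|\le k^{-2}$ with $p$ and $k$ coprime. Then any $k$ consecutive points $(x+i\beta)/2$ lie within $1/k$ of $k$ equally spaced points of the circle. Their signs have a bounded sum, which is the Denjoy–Koksma argument. The sum in (16) is therefore at most $C(n/k+k)$ in absolute value.

### 4.3. Choice of the lattice vector

By the pigeonhole principle there is a primitive $u=m_1e_1+m_2e_2$ with $|m_i|\le H$ and $0<\eta:=v\times u\le C/H$.

Displacements of loops on $S$ have the form $2(m+nr,\ m'+n'r)$, with integers bounded by $C$ times the length of the loop. So $\eta=4F(r)$ for an integer polynomial $F$ of degree at most two with coefficients $O(H^3)$. As $H$ is good,

$$H^{-16}\le\eta\le C/H.\tag{17}$$

Complete $u$ to a basis $u,u'$ of $\Lambda$. Put $w_j=u'+ju$ and $y_j=v\times w_j=y_0+j\eta$. These vectors are primitive, and

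$$\eta\,w_j=y_j\,u-(u\times u')\,v,\qquad u\times u'=\pm A_{\mathcal T}.\tag{18}$$

Choose the sign of $u'$ so that the two terms on the right have non-negative scalar product when $y_j>0$. For $0<y_j<A_{\mathcal T}$ we obtain

$$A_{\mathcal T}|v|/\eta\le|w_j|\le CH^{18}.$$

The angle between the directions of $w_j$ and $v$ is then at most $C\eta/|v|^2\le CH^{-2}$.

At least six consecutive indices satisfy $A_{\mathcal T}-y_j\in[\eta^{1/4},2\eta^{1/4}]$. Since $c(w_j)$ vanishes for at most one $j$, three consecutive indices among them have $c(w_j)\ne0$. Call these $j-1,j,j+1$. By (18),

$$\beta_j=\frac{u\times f}{\eta}\mp\frac{A_{\mathcal C}A_{\mathcal T}}{\eta\,y_j},\qquad |\beta_{j+1}-2\beta_j+\beta_{j-1}|=\frac{2A_{\mathcal C}A_{\mathcal T}\,\eta}{y_{j-1}y_jy_{j+1}}\asymp\eta .$$

For each of the three indices, Dirichlet's theorem gives a reduced fraction $p/k$ with $k\le\eta^{-2}$ and $|\beta/2-p/k|\le\eta^2/k$.

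Suppose all three denominators were at most $\eta^{-1/4}$. Half the second difference would then be within $4\eta^2$ of a fraction with denominator at most $\eta^{-3/4}$. Such a fraction is either zero or at least $\eta^{3/4}$ in absolute value. For small $\eta$, both cases contradict the order $\eta$ found above.

Thus one of the three vectors, which we call $w$, satisfies

$$c(w)\neq0,\qquad \eta^{1/4}\le\varepsilon\le2\eta^{1/4},\qquad \eta^{-1/4}<k\le\eta^{-2}.$$

Let $\theta'$ be its direction and put $d=|c(w)|/|w|$. Then (13) holds, because $c(w)$ is a non-zero integer and $\omega$ is bounded.

In direction $\theta'$, points of the two lifts of $\mathcal C_w$ have $|\Theta|\le\pi dt+C|w|$. By (16), all other points have $|\Theta|\le Cdt/k+Ck|w|$. Since $1/k\le\varepsilon$,

$$n_1(\theta',t)\le C\varepsilon dt+CH^{50}.$$

As $\varepsilon d\ge H^{-23}$, the first term dominates at $t_1=H^{75}$. By (7) and $b\ge225$, we also have $n_1(\theta'',t_1)\le C\varepsilon dt_1$. Now (6) gives $n_1(\theta'',t)\le C\varepsilon dt+Ct_1$, which proves (14).

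The height of $\mathcal C_w$ is $\varepsilon/|w|\ge H^{-22}/C$. In direction $\theta''$, the transverse drift up to time $t=H^{b-25}$ is at most $H^{-25}$. At least half of the points of each lift therefore remain in it. For them $|\Theta|\ge\pi dt/2-C|w|\ge dt$. This proves (15).

## 5. The scaling function of the moments

**Theorem.** *Let $r=l_2/l_1\in(0,1)$.*

**(A)** *For almost every direction, $\alpha=2/3$ and $\gamma(q)=2q/3$ for all $q>0$.*

**(B)** *If $r+1/r\in\mathbb Q$, then (1) holds in every direction for all $q>0$. More precisely, with $C$ independent of the direction,*

$$N(\theta,t)\le C\log t\,\Big(1+\sup_{s\le Ct}n_q(\theta,s)\Big),\qquad t\ge2.\tag{19}$$

**(C)** *If $r+1/r\notin\mathbb Q$, every arc contains a set of uniquely ergodic directions, of positive Hausdorff dimension, in which*

$$\gamma(q)<q(1-\alpha/2)\quad(0<q<2),\qquad \gamma(q)>q(1-\alpha/2)\quad(q>2).$$

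### 5.1. Derivation of (A)

By (F2), the directions with $\rho_T<\epsilon$ have measure at most $C\epsilon^{a_0}$ for all large $T$. For almost every $\theta$, the Borel–Cantelli lemma gives $\rho_T=e^{-o(T)}$, and Fatou's lemma gives $\limsup\rho_T>0$.

By (F3), $T^{-1}\log\|c\|_T$ tends to $\pm2/3$. The negative value is impossible, because non-zero integral classes have norm bounded below on compact sets. Then (9) gives $N(\theta,t)\le t^{2/3+o(1)}$.

Applying (10) along the returns to a compact set gives the matching lower bound on $m(t)$ along a sequence of times, for every $q>0$. Statement (A) now follows from (5).

### 5.2. Derivation of (B)

Fix $\rho>0$ so small that $\rho_0\ge\rho$ and that saddle connections shorter than $\rho$ are parallel, as in (F4). Put $T_0=0$. Let $T_{j+1}$ be the first $T\ge T_j+1$ with $\rho_T\ge\rho$, or $\infty$ if there is none.

Let $T\in[T_j,T_{j+1}]$ be finite, and let $I$ be a straight segment from $x$ to $x'$, of bounded length on $Y_T$. We claim that

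$$\Big|\int_I\omega-U_{T_j}(x)+U_{T_j}(x')\Big|\le Cm(Ce^T).\tag{20}$$

The left side is a period of $\omega$. If $T_{j+1}=T_j+1$, the corresponding loop has bounded length on $Y_{T_j}$, and (20) follows from (8) and (10).

Otherwise, the saddle connections shorter than $\rho$ keep one direction throughout $[T_j+1,T_{j+1})$. The shortest saddle connection in this direction has length between $\rho$ and $e\rho$ on $Y_{T_j}$. By (F4), the cylinders in this direction have circumferences and heights of order one on $Y_{T_j}$. As that saddle connection stays short until $T_{j+1}$, their angle with the vertical on $Y_{T_j}$ is at most

$$Ce^{-(T_{j+1}-T_j)}\le C/n,\qquad n=e^{T-T_j}.$$

On $Y_{T_j}$ the segment $I$ has vertical extent at most $Cn$ and horizontal extent at most $C/n$. Its extent across the cylinders is therefore bounded. So it crosses boundedly many cylinders and turns at most $Cn$ times in each. If it lies in a boundary saddle connection, its length is bounded.

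The loop is consequently homologous to a loop of bounded length plus boundedly many multiples $k_i\Gamma_i$ of core curves, with $|k_i|\le Cn$. The bounded loop is controlled by (8) and (10), and so are the cores when $n$ is bounded.

For large $n$, take an integer $k\asymp n$ so small that half of the points of the $i$-th cylinder stay in it for $k$ turns of the vertical flow. After a common time $s\le Ce^T$, each of these points is joined to its starting point by a horizontal segment of bounded length. Hence

$$|\Theta(x,s)|=\pi k|c(\Gamma_i)|+O(1)$$

on a set of area at least $1/C$. It follows that $n|c(\Gamma_i)|\le Cm(Ce^T)$, which proves (20).

A shortest path to $O$ on $Y_{T_{j+1}}$ consists of boundedly many straight segments of bounded length. Summing (20) over them gives

$$\sup|U_{T_{j+1}}-U_{T_j}|\le Cm(Ce^{T_{j+1}}).$$

Since $j\le T_j$, we obtain $\sup|U_{T_j}|\le C(1+T_j)\,m(Ce^{T_j})$. A last application of (20), to a vertical segment, gives (19).

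Finally, $n_q\le N$. Together with (19), this shows that $\gamma(q)/q$ equals the growth exponent of $1+N$ for every $q>0$. By (5), this is (1).

### 5.3. Derivation of (C)

Take $\kappa$ from (12) and put $L=23/\kappa$. Fix $b\ge225$ so large that

$$\frac{23}{b+L}\le\frac\kappa{400},\qquad \Delta:=\frac{b/10-23(L+25)}{(b+L)(b-25)}>0.\tag{21}$$

Start with a short arc $J_0$ of length $\delta_0$ inside the given arc. Choose large good numbers $H_k\ge\delta_{k-1}^{-4}$, where $\delta_k=H_k^{-b}$ for $k\ge1$. Choose $\theta_0$ in the support of $\nu_{J_0}$.

Given $\theta_{k-1}$, apply the proposition with $H=H_k$, which (12) allows. Let $J_k$ be the arc of length $\delta_k$ centred at the resulting direction $\theta'$, and choose $\theta_k$ in the support of $\nu_{J_k}$. The arcs are nested. Their common point $\theta_\infty$ satisfies

$$|\theta_\infty-\theta_k|\le CH_{k+1}^{-2}.$$

At stage $k$, write $H=H_k$, $\varepsilon=H^{-a}$ and $\varepsilon d=H^{-x}$. By (13), $a\ge1/5$ and $0<x\le23$. Put $p_k=1-x/(b+L)$. We claim that

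$$n_1(\theta_k,t)\le Ct^{p_k}\qquad\text{for all }t\ge H^{1/2}.\tag{22}$$

There are three ranges of time.

1. *$H^{1/2}\le t\le H^{100}$.* By (7) and (12), for every $s\le H^{1/2}$,
$$n_1(\theta_k,s)\le N(\theta_{k-1},H^{1/2})+C\le CH^{1/2-\kappa/4}.$$
Then (6) gives $n_1(\theta_k,t)\le CtH^{-\kappa/4}\le Ct^{1-\kappa/400}$. This suffices by (21).

2. *$H^{100}\le t\le H^{b+L}$.* By (14), $n_1(\theta_k,t)\le CtH^{-x}\le Ct^{p_k}$.

3. *$t\ge H^{b+L}$.* By (12), $n_1(\theta_k,t)\le Ct(tH^{-b})^{-\kappa}\le Ct^{1-\kappa L/(b+L)}$. This suffices because $\kappa L=23\ge x$.

By (7), the bound (22) passes to $\theta_\infty$ for $H_k^{1/2}\le t\le H_{k+1}^{1/2}$. These intervals cover all large times, so in direction $\theta_\infty$

$$\gamma(1)\le\limsup_k p_k.$$

On the other hand, $\theta_\infty\in J_k$. At $t=H_k^{b-25}$, inequality (15) gives $n_2(\theta_\infty,t)\ge t^{p_k'}/C$, where $p_k'=1-(x-a/2)/(b-25)$. Now

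$$p_k'-p_k=\frac{(a/2)(b+L)-x(L+25)}{(b+L)(b-25)}\ge\Delta .$$

Therefore

$$\gamma(2)/2\ge\gamma(1)+\Delta .$$

By Hölder's inequality $\gamma$ is convex, with $\gamma(0)=0$, so $\gamma(q)/q$ is non-decreasing. If $\gamma(q)/q=\gamma(2)/2$ for some $q\ne2$, convexity would force $\gamma$ to be linear on $[0,2]$. This has just been excluded. Both strict inequalities of (C) follow from (5).

At $T=\log H_{k+1}$, the surface $Y_T(\theta_\infty)$ differs from $Y_T(\theta_k)\in\mathcal K$ by a bounded matrix. The geodesic thus returns to a compact set at arbitrarily large times. By Masur's criterion [20], the direction is uniquely ergodic; the same argument applies to the full four-sheeted unfolding of the table. Appendix C shows that the directions $\theta_\infty$ form a set of positive dimension. This completes the proof.

## 6. Conclusions

The single-scale law holds in all directions precisely on the lattice tables. There every cylinder carries a definite share of the particles, so fast trajectories cannot be rare. On any other table, a cylinder of polynomially small area can dominate the high moments while contributing much less to the low ones.

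The derivation in [1] passes from a bound on the phase-averaged periodogram to the same bound on single trajectories, with a constant independent of the initial point. Statement (C) shows that such a uniform bound can fail even under unique ergodicity. We have not examined whether the directions constructed here satisfy the uniform Hölder assumption of [1].

Both tables simulated in [1], with $l_1/l_2=\pi/2$ and $l_1/l_2=(1+\sqrt5)/2$, fall under (C). The fitted indices, $0.30$ and $0.47$, differ from the almost sure value $2/3$. Our results do not decide whether this is a finite-time effect or a property of the particular direction used. The exact dimension of the exceptional set also remains open.

## Appendix A. Collision time, continuous time and the spectral index

Invariance of $\Omega$ gives $\sigma^{(q)}(t)\le C(\sigma^{(q)}(s)+\sigma^{(q)}(t-s))$. Averaging over $s$ yields

$$\sigma^{(q)}(t)\le\frac Ct\sum_{s\le t}\sigma^{(q)}(s).$$

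A moment therefore has the same growth exponent as its time average. This identifies (3) with the abscissa of convergence of $\sum_t t^{-1-\beta}\sigma^{(q)}(t)$, which is the definition in [1]. The same averaging argument applies to $n_q^q$.

Free flights have bounded length. Any three successive collisions span a time of at least $1-r$, because two of them occur on parallel walls. The winding between two points of an orbit differs by $O(1)$ from the winding between the preceding collisions. Writing the flow as a suspension over $B$ gives

$$\int_0^t n_q(\theta,s)^q\,ds\le C\sum_{n\le Ct}\big(\sigma^{(q)}(n)+1\big).$$

Conversely, associate with $(z,n)$ the orbit segments that start within time 1 after $z$ and end within time 1 after $B^nz$. Each segment is counted a bounded number of times, so

$$\sum_{n\le t}\sigma^{(q)}(n)\le C\int_0^{Ct}\big(n_q(\theta,s)^q+1\big)\,ds .$$

These two inequalities prove the first part of (5).

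For the second part we recall the relation of [2]. By the spectral theorem, $\sigma^{(2)}(t)$ is proportional to

$$\int_{-\pi}^{\pi}\frac{\sin^2(t\lambda/2)}{\sin^2(\lambda/2)}\,d\mu_\xi(\lambda).$$

The kernel is at least $t^2/C$ for $|\lambda|\le1/t$, which gives $\gamma(2)\ge2-\alpha$. It is at most $C\min(t^2,\lambda^{-2})$ everywhere. Summing over dyadic ranges of $\lambda$ gives the opposite inequality.

## Appendix B. Odd splittings with irrational slope

**Changing the splitting.** The torus of a splitting contains three regular fixed points of $\iota$, and the cylinder contains two. By the description of $Z\to S$ in section 2.1, the core of the cylinder fails to lift to a closed curve exactly when the splitting is odd. If instead $P\in\mathcal T$, the monodromy of the cover is non-trivial on $\Lambda$.

Call a primitive $w\in\Lambda$ *admissible* if $0<|v\times w|<A_{\mathcal T}$. As in section 4.2, it gives a new splitting with cylinder $\mathcal C_w$. The new torus contains $\mathcal C$. For $v\times w>0$, its homology contains $v$ and $f+w$.

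There are infinitely many bases of $\Lambda$ made of admissible vectors. If $v$ is parallel to no lattice vector, take pairs of consecutive continued fraction convergents. If $v$ is parallel to a primitive $u$, then $|v|<|u|$ because the slit is embedded. All vectors $u'+ju$ are then admissible, where $u,u'$ is a basis.

If $P\in\mathcal T$, each basis contains a vector with non-trivial monodromy. So any splitting that is not odd leads to infinitely many odd ones, with distinct directions. In particular, odd splittings exist.

**Avoiding a quadric.** Start from an odd splitting and choose three distinct admissible vectors $w_i$ with $v\times w_i>0$. The resulting splittings are not odd. Their tori span three distinct planes $\langle v,f+w_i\rangle$ in homology. In each torus choose three pairwise non-parallel, non-horizontal vectors that give odd splittings.

No non-degenerate quadratic form $Q$ on $H_1(S;\mathbb R)$ can vanish on all nine core classes. If it did, it would vanish on the three planes. The non-degenerate binary form induced on $v^\perp/\langle v\rangle$ would then have three isotropic lines, which is impossible.

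These nine splittings persist under small deformations, and they were chosen independently of $Q$. We now use compactness of $\mathcal K$, keeping track of the marked point $P$. For every $Q$, the genus two quotient of any $Y_T(\theta)\in\mathcal K$ has an odd splitting with $Q(v)\ne0$. Its curves $v,e_1,e_2$ have bounded length, while both areas and the vertical component of $v$ are at least $1/C$.

Undoing $g_T$ with $e^T=H$ gives the first three properties listed in section 4.1.

**Irrationality.** The horizontal and vertical cycles of the outer and inner squares form a basis of $H_1(S;\mathbb Z)$. In this basis a class has displacement $2(m+nr,\ m'+n'r)$. Take $Q=mn'-m'n$. Since $r$ is irrational, $Q(v)\ne0$ means that $v$ has a finite irrational slope $s$.

We use the invariant of Kenyon and Smillie [21]. For a class with displacement $(X,Y)$, put $\phi=Y-sX$. The element

$$\sum_i\phi(a_i)\wedge\phi(b_i)\in\mathbb R\wedge_{\mathbb Q}\mathbb R$$

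does not depend on the symplectic basis $(a_i,b_i)$ of homology. Compute it in the basis $(e_1,e_2;v,f)$, where $\phi(v)=0$, and in the basis given by the squares. The inner pair of cycles has the opposite intersection sign to the outer pair, so

$$\pm\,\phi(e_1)\wedge\phi(e_2)=4\,(1\wedge s-r\wedge rs).$$

Suppose a non-zero vector of $\Lambda$ were parallel to $v$. The left side would vanish, and so $1\wedge s=r\wedge rs\ne0$. Multiplication by $r$ would then preserve the plane $\mathbb Q+\mathbb Qs$ and act on it with determinant one. Its characteristic equation would give $r+1/r\in\mathbb Q$, contrary to assumption. This proves the last property in section 4.1.

## Appendix C. Dimension of the exceptional set

In section 5.3, choose each $\theta_k$ at random with law $\nu_{J_k}$. There are only countably many candidates for $\theta'$, so taking the first suitable one makes the construction measurable.

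Let $I$ be an arc of length $\ell\in[H_{k+1}^{-2},H_k^{-2}]$. If $\theta_\infty\in I$, then $\theta_k$ lies within $C\ell$ of $I$, and $\theta_{k-1}$ lies within $CH_k^{-2}$ of $I$. Using (11) at both stages, together with $\delta_{k-1}^{-2}\le H_k^{1/2}$, we get

$$\mathbb P(\theta_\infty\in I)\le C\min\big\{(\ell H_k^{2b})^{s_0},\ H_k^{-s_0}\big\}.$$

If $\ell\le H_k^{-4b}$, the first term is at most $\ell^{s_0/2}$. Otherwise the second is at most $\ell^{s_0/(4b)}$. By the mass distribution principle, the set of directions $\theta_\infty$ has Hausdorff dimension at least $s_0/(4b)>0$.
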